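\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\cM{\mathcal{M}}
\def\cL{\mathcal{L}}
\def\cQ{\mathcal{Q}}
\def\cX{\mathcal{X}}
\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Span}{Span}
\newcommand{\dv}{\operatorname{\underline{dim}}}

\newtheorem*{theo}{Theorem}
\newtheorem*{prop}{Proposition}

\numberwithin{equation}{section}

\begin{document}
\title{Quiver varieties and fusion products for simply laced Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Introduction.} Let $\g$ be a simple Lie algebra of type $A$, $D$ or
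$E$. By work of Nakajima \cite{N0,N1,N2} and Malkin \cite{M}, a tensor product
$V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_r}$ of simple $\g$-modules is the
top homology of a Lagrangian subvariety $\cL(\lambda_1,\ldots,\lambda_r)$ of a
quiver variety. Savage and Schiffmann \cite{SS} asked for a similar description
of the level $l$ fusion product. They found one for $\mathfrak{sl}_2$, in the
form of an open subvariety of $\cL(\lambda_1,\ldots,\lambda_r)$ defined by rank
conditions, and they did not expect it to extend to higher rank.

\paragraph{}Here we treat every simply laced $\g$. In Section 3 we extend the
rank conditions and the theorem of \cite{SS} to the case where $\lambda_1$ is
arbitrary and $\lambda_2,\ldots,\lambda_r$ are multiples of minuscule weights.
In Section 4 we show that this is the exact range of the method: the relations
which define fusion with $V_\mu$ are always spanned by classes of irreducible
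components if and only if $\mu$ is such a multiple. We also show that, for
$\g\neq\mathfrak{sl}_2$, no system of open subvarieties compatible with direct
sums realizes all fusion products. In Section 5 we remove the obstruction by
letting the value of the moment map move along a line. For \textit{all} weights
and levels, including in type $E_8$, the multiplicity spaces of
$V_\lambda\otimes_l V_\mu$ are the middle cohomology groups of the resulting
family of quiver varieties, relative to a subvariety which is again defined by
rank conditions.

\paragraph{}Several related results should be mentioned. Fei \cite{F} has
constructed bases of three-point conformal blocks in type $A$ indexed by lattice
points, using Laurent phenomenon algebras. Belkale and Mukhopadhyay \cite{BM}
describe genus zero conformal blocks for the classical types and $G_2$ in the
cohomology of certain projective varieties. Neither construction takes place on
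Nakajima's varieties. The function $\delta$ of Section 3 is a geometric
counterpart of the description of the $0$-arrows of Kirillov--Reshetikhin
crystals by Lusztig data (see \cite{Kw}, and \cite{JS} for a uniform treatment).
For these crystals and quiver varieties, see \cite{KuS} and \cite{DEKM}. The new
point of Section 3 is therefore not the count of multiplicities, but the
subvariety and its compatibility with the action of $\g$ on homology.


\section{Fusion products for $U(\g)$.}

\paragraph{1.1.} Let $I$ be the vertex set of the Dynkin diagram. We write
$\alpha_k$ and $\omega_k$ $(k\in I)$ for the simple roots and fundamental
weights, $Q$ for the root lattice and $\theta$ for the highest root. Roots have
square length $2$, and $\gamma_k=(\gamma,\omega_k)$ denotes the coefficient of
$\alpha_k$ in $\gamma\in Q$. The weight $\omega_s$ is \textit{minuscule} if
$\theta_s=1$. In that case the weights of $V_{\omega_s}$ form one Weyl group
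orbit and pair to $0$ or $\pm1$ with every root. We always count $0$ as a
multiple of a minuscule weight.

The simple module $V_\mu$ has highest weight vector $v_\mu$ and weight spaces
$V_\mu(\eta)$. For a positive root $\alpha$, let $e_\alpha,f_\alpha$ be root
vectors for $\pm\alpha$, and put $e_k=e_{\alpha_k}$, $f_k=f_{\alpha_k}$. Let
$h_\alpha(\eta)=\dim(V_\mu/f_\alpha V_\mu)(\eta)$ be the number of
$\alpha$-strings in $V_\mu$ with highest weight $\eta$. By the representation
theory of $\mathfrak{sl}_2$, for $n\ge0$ we have
\begin{equation}\label{E:strings}
\rank e_\alpha^n|_{V_\mu(\eta)}=\dim (f_\alpha^nV_\mu)(\eta)
=\sum_{c\ge\max(n,-(\eta,\alpha))}h_\alpha(\eta+c\alpha).
\end{equation}

\paragraph{1.2.} For a positive integer $l$, let $\cP_l$ be the set of dominant
weights $\lambda$ with $(\lambda,\theta)\le l$. For $\lambda,\mu\in\cP_l$ the
fusion product is
$$V_\lambda\otimes_lV_\mu=\bigoplus_{\nu\in\cP_l}
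V_\nu^{\oplus N_{\lambda\mu}^\nu(l)},$$
where the $N_{\lambda\mu}^\nu(l)$ are the fusion coefficients of integrable
$\widehat{\g}$-modules of level $l$. Longer products are defined by iteration.
For $\lambda,\mu,\nu\in\cP_l$, put
\begin{align*}
C_{\lambda\mu}^\nu(l)&=\{v\in V_\mu(\nu-\lambda)\;|\;
e_k^{(\lambda,\alpha_k)+1}v=0\text{ for all }k,\ \
e_\theta^{\,l-(\nu,\theta)+1}v=0\},\\
K_{\lambda\mu}^\nu(l)&=V_\mu(\nu-\lambda)\cap
\Big(\sum_k f_k^{(\lambda,\alpha_k)+1}V_\mu
+f_\theta^{\,l-(\nu,\theta)+1}V_\mu\Big).
\end{align*}
These two subspaces of $V_\mu(\nu-\lambda)$ are orthogonal complements for the
contravariant form. We will use the following version of the Frenkel--Zhu
description of conformal blocks, which was conjectured by Walton.

\begin{theo}[{\cite[Theorem 6.2]{FF}}]
$N_{\lambda\mu}^\nu(l)=\dim C_{\lambda\mu}^\nu(l)
=\dim V_\mu(\nu-\lambda)/K_{\lambda\mu}^\nu(l)$.
\end{theo}

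For large $l$ the condition involving $\theta$ is empty, and this is the
classical formula for the multiplicity of $V_\nu$ in $V_\lambda\otimes V_\mu$.


\section{Lagrangian construction of tensor products.}

This section collects the known facts about quiver varieties that we need.

\paragraph{2.1.} Let $H$ be the set of arrows of the doubled Dynkin diagram,
$h\mapsto\bar h$ the reversal, and $\epsilon:H\to\{\pm1\}$ a function with
$\epsilon(\bar h)=-\epsilon(h)$. Let $\zeta$ be an element of the Cartan
subalgebra $\mathfrak h$. A \textit{$\zeta$-datum} $x$ consists of
finite-dimensional $I$-graded spaces $M,W$, a map $B_h:M_k\to M_{k'}$ for each
arrow $h:k\to k'$, and graded maps $i:W\to M$, $j:M\to W$, such that
\begin{equation}\label{E:moment}
\sum_{h\text{ ending at }k}\epsilon(h)B_hB_{\bar h}+i_kj_k
=\alpha_k(\zeta)\,\mathrm{Id}_{M_k}\qquad(k\in I).
\end{equation}
The $\zeta$-data form an abelian category. Those with $W=0$ are the modules over
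the deformed preprojective algebra $\Pi^\zeta$. The algebra $\Pi=\Pi^0$ is
finite-dimensional, and its simple modules are the one-dimensional modules
$S_k$. We write $\dv M=\sum_k(\dim M_k)\alpha_k$.

A datum is \textit{stable} if it has no nonzero subobject with $W=0$. We denote
by $x^\circ=(M^\circ,W)$ the subobject generated by $W$, and we call $x$
\textit{regular} if it is stable and $x=x^\circ$. Fix $W$ with
$\dim W_k=(\mu,\alpha_k)$. The quiver variety $\cM_\zeta(\gamma,\mu)$
parametrizes stable $\zeta$-data with $\dv M=\gamma$, up to change of basis in
$M$. It is empty or smooth of dimension $2d(\gamma,\mu)$, where
$$d(\gamma,\mu)=(\mu,\gamma)-\tfrac12(\gamma,\gamma).$$
There is a projective morphism $\pi$ from $\cM_\zeta(\gamma,\mu)$ to the
corresponding affine quotient. The point $\pi(x)$ records $x^\circ$ together with
the composition factors of $M/M^\circ$.

\paragraph{2.2.} Two $\zeta$-data $x',x''$ give a complex (see \cite[\S5]{N1})
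\begin{equation}\label{E:complex}
\Hom(M'',M')\to \mathrm E(M'',M')\oplus\Hom(W'',M')\oplus\Hom(M'',W')
\to\Hom(M'',M').
\end{equation}
In this formula $\Hom$ means graded linear maps, and
$\mathrm E(M'',M')=\bigoplus_{h:k\to k'}\Hom(M''_k,M'_{k'})$. The middle term
consists of the off-diagonal blocks of a block triangular triple $(B,i,j)$. The
first map is given by changes of basis, and the second is the off-diagonal block
of (\ref{E:moment}). Thus the middle cohomology $\Ext(x'',x')$ classifies the
extensions $0\to x'\to x\to x''\to0$ with $W=W'\oplus W''$.

The first map is injective if $x'$ is stable, and the second is surjective if
$x'$ is generated by $W'$. If $W''=0$, the outer cohomology groups are
$\Hom(x'',x')$ and $\Hom(x',x'')^*$. In particular, $\Pi^\zeta$-modules satisfy
Crawley-Boevey's formula
\begin{equation}\label{E:CB}
\dim\Ext(N,N')=\dim\Hom(N,N')+\dim\Hom(N',N)-(\dv N,\dv N').
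\end{equation}

\paragraph{2.3.} Until Section 5 we take $\zeta=0$. Let
$\lambda=\lambda_1+\cdots+\lambda_r$ be a sum of dominant weights, and let
$W=W^1\oplus\cdots\oplus W^r$ accordingly. For $x\in\cM_0(\gamma,\lambda)$, let
$M^a$ be the smallest $B$-stable graded subspace containing
$i(W^1\oplus\cdots\oplus W^a)$. The tensor product variety is
$$\cL(\lambda_1,\ldots,\lambda_r)=\bigsqcup_\gamma\,\{x\in\cM_0(\gamma,\lambda)
\;|\;j(M^a)\subset W^1\oplus\cdots\oplus W^{a-1},\ 1\le a\le r\}.$$
We say that the piece indexed by $\gamma$ has \textit{weight} $\lambda-\gamma$.
It has pure dimension $d(\gamma,\lambda)$. The sum $H_{top}$ of the top
Borel--Moore homology groups of the pieces, with complex coefficients, has a
basis formed by the classes $[Z]$ of the irreducible components. The value of a
constructible function at $Z$ will mean its generic value on $Z$. We apply this
in particular to $\varepsilon_k(x)=\dim\Hom(x,S_k)$.

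\begin{theo}[{\cite[\S\S9,10]{N1}, \cite[\S\S4,5]{N2}, \cite{M}}]
Convolution makes $H_{top}(\cL(\lambda_1,\ldots,\lambda_r))$ into a $\g$-module
isomorphic to $V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_r}$, with the weights
just indicated. The action has the following properties.
\begin{enumerate}
\item[(a)] The class $f_k[Z']$ is supported on the set of $x$ having a subobject
$x'\in Z'$ with $x/x'\simeq S_k$.
\item[(b)] Suppose that $Z'$ has weight $\eta$, that $\varepsilon_k(Z')=0$ and
that $0\le n\le(\eta,\alpha_k)$. Then there is a component $Z$ with
$\varepsilon_k(Z)=n$ such that $f_k^n[Z']/n!=\pm[Z]$ modulo components with
$\varepsilon_k>n$. Every component $Z$ arises in this way.
\end{enumerate}
\end{theo}

From (a), and from (b) by descending induction on $n$, we get
\begin{equation}\label{E:perfect}
f_k^nH_{top}=\Span\{[Z]\;|\;\varepsilon_k(Z)\ge n\}.
\end{equation}
Call an open subset $Y\subset\cL(\lambda_1,\ldots,\lambda_r)$ \textit{saturated}
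if the condition $x\in Y$ depends only on $x^\circ$. Such a set is a union of
fibers of $\pi$, so convolution makes $H_{top}(Y)$ a quotient module of the
tensor product. A stable datum is regular exactly when all the $\varepsilon_k$
vanish. Applying (\ref{E:perfect}) to $H_{top}(Y)/\sum_kf_kH_{top}(Y)$, we obtain
\begin{equation}\label{E:mult}
[H_{top}(Y):V_\nu]=\#\{\text{components of weight $\nu$ of }Y^{reg}\},
\end{equation}
where $Y^{reg}$ is the open set of regular points.

\paragraph{2.4.} When $r=1$, stability forces $i=0$. Transposing all maps
identifies $\cL(\mu)$ with $\cQ(\mu)=\bigsqcup_\gamma\cQ(\gamma,\mu)$, the variety
of $\Pi$-modules $N$ equipped with a graded map $i:W\to N$ whose image generates
$N$. Thus $H_{top}(\cQ(\mu))=V_\mu$. In this model
$\varepsilon_k(N)=\dim\Hom(S_k,N)$, and $f_k[Z']$ is supported on modules having
a quotient in $Z'$.

Let $\Lambda(\gamma)$ be the variety of $\Pi$-module structures on a fixed graded
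space $N$ of dimension $\gamma$. Then $\cQ(\gamma,\mu)$ is the quotient of an open
subset of $\Lambda(\gamma)\times\Hom(W,N)$ by a free action of
$\prod_kGL(N_k)$. Its components therefore correspond to those of the open set
$$\Lambda(\gamma,\mu)=\{N\in\Lambda(\gamma)\;|\;
\dim\Hom(N,S_k)\le(\mu,\alpha_k)\text{ for all }k\}.$$


\section{Lagrangian construction of the fusion product.}

\paragraph{3.1.} For a graded space $M$, put
$$\Theta(M)=\bigoplus_{k\in I}M_k^{\oplus(\theta,\alpha_k)},
\qquad\text{so that}\qquad\dim\Theta(M)=(\dv M,\theta).$$
This is $M\oplus M$ in type $A_1$ and $M_1\oplus M_n$ in type $A_n$. In types $D$
and $E$ it is the space at the vertex adjacent to the affine node. For a datum
$x$, let $p:W\to\Theta(M)$ be the linear map whose component from $W_s$ to a copy
of $M_k$ is $i_s$ followed by the maps $B_h$ along the shortest path from $s$ to
$k$.

Let $\lambda_1,\ldots,\lambda_r\in\cP_l$. We define
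$\cL_l(\lambda_1,\ldots,\lambda_r)\subset\cL(\lambda_1,\ldots,\lambda_r)$ by the
conditions
\begin{equation}\label{E:rank}
\dim\big(\Theta(M^{a-1})+p(W^a)\big)\ge(\lambda_1+\cdots+\lambda_a,\theta)-l,
\qquad 2\le a\le r.
\end{equation}
The left side is the rank of a matrix whose entries are polynomial in $(B,i)$,
and it depends only on $x^\circ$. Hence $\cL_l(\lambda_1,\ldots,\lambda_r)$ is
open and saturated, and its top homology is a $\g$-module.

\begin{theo} Let $\lambda_1,\ldots,\lambda_r\in\cP_l$, and suppose that each of
$\lambda_2,\ldots,\lambda_r$ is a multiple of some minuscule weight. Then there
is an isomorphism of $\g$-modules
$$H_{top}(\cL_l(\lambda_1,\ldots,\lambda_r))\simeq
V_{\lambda_1}\otimes_l\cdots\otimes_lV_{\lambda_r}.$$
\end{theo}

The proof is given in 3.4. Its main ingredient is an analogue of
(\ref{E:perfect}) for the highest root.

\paragraph{3.2.} Let $\omega=\omega_s$ be minuscule, let $\mu=m\omega$, and let
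$P$ be the projective cover of $S_s$. Then $W=W_s$ has dimension $m$, and
$\cQ(\mu)$ is the variety of quotients of $P\otimes W$. For $N\in\cQ(\mu)$ put
$$\delta(N)=\dim\coker\big(p:W\to\Theta(N)\big).$$
By Theorem 2.3, $\cQ(\gamma,\omega)$ is a single point if $\omega-\gamma$ is a
weight of $V_\omega$, and is empty otherwise. In particular, $P$ has a unique
quotient $T$ with $\dv T=\theta$.

\begin{prop} We have $\End(T)=\C$ and $\Ext(T,T)=0$. The group $\Ext(T,S_k)$
vanishes for $k\ne s$ and has dimension at most $1$ for $k=s$. For all
$N\in\cQ(\mu)$,
$$\delta(N)=\dim\Hom(N,T).$$
\end{prop}

\begin{proof} The module $T$ is generated by the line $T_s$. So $\End(T)=\C$, and
$\Ext(T,T)=0$ by (\ref{E:CB}). Suppose that $T$ contains $S_k^{\oplus c}$ with
$c\ge1$. Then $\omega-\theta$ and $\omega-\theta+c\alpha_k$ are both weights of
$V_\omega$, so $c=1$ and $(\omega-\theta,\alpha_k)=-1$. This shows that
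$\dim\Hom(S_k,T)\le(\theta,\alpha_k)$ for all $k$. By (\ref{E:CB}) we get
$\dim\Ext(T,S_k)\le\dim\Hom(T,S_k)$, which is the second assertion.

We next compute $\delta$ on the quotients of $P$. Let $P'$ be the submodule
generated by $P_k$. Its head is $S_k^{\oplus c}$ for some $c$, and comparing the
weights attached to $P/P'$ and $P/\rad P'$ gives $c\le1$. Grade $P$ by path
length. The shortest path from $s$ to $k$ is nonzero in $P$, since the relations
involve only paths that backtrack. It has the lowest degree occurring in $P'$, so
it generates $P'$. It is therefore nonzero in every quotient $N$ of $P$ with
$N_k\ne0$. Writing $\gamma=\dv N$, we conclude that
$$\delta(N)=\max(0,(\gamma,\theta)-1).$$
Now $(\omega-\gamma,\theta)\ge-1$, that is, $(\gamma,\theta)\le2$. If equality
holds, then $\omega-\gamma+\theta$ is a weight of $V_\omega$. Hence
$\delta(N)>0$ implies $\gamma\ge\theta$.

It follows that $\Theta(P)\to\Theta(T)$ is an isomorphism of planes, in which the
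image of $p$ is a line. Let $\xi$ be a linear form whose kernel is this line. No
nonzero submodule $T'\subset T$ satisfies $\xi(\Theta(T'))=0$. Otherwise we would
have $\delta(T/T')>0$ and $\dv T/T'<\theta$.

Finally, let $N=(P\otimes W)/R$. The linear forms on $\Theta(P)\otimes W$ which
kill $p(W)$ are the $\xi\otimes\psi$ with $\psi\in W^*$. So $\delta(N)$ is the
dimension of the space of $\psi$ for which $\xi\otimes\psi$ kills $\Theta(R)$.
Identify $W^*$ with $\Hom(P\otimes W,T)$. The condition then reads
$\xi(\Theta(\psi(R)))=0$. By the previous paragraph it is equivalent to
$\psi(R)=0$, that is, to $\psi\in\Hom(N,T)$.
\end{proof}

\paragraph{3.3.} We keep the notation of 3.2. In the second step below we remove
copies of $T$ from a module, in the way that simple modules are removed in
\cite{KS} and more general ones in \cite{BKT}.

\begin{prop} For $\mu=m\omega$ and $n\ge0$ we have
$f_\theta^nV_\mu=\Span\{[Z]\;|\;\delta(Z)\ge n\}$ in $H_{top}(\cQ(\mu))$.
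\end{prop}

\begin{proof} Denote the right side by $H^n$.

\textit{Step 1: $f_\theta^nV_\mu\subset H^n$.} By Proposition 3.2,
$\delta(N)\ge\delta(N')$ whenever $N'$ is a quotient of $N$. Since $\delta$ is
upper semicontinuous, 2.4 shows that $H^n$ is stable under every $f_k$. The
element $f_\theta$ is central in $U(\mathfrak n^-)$, so
$f_\theta^nV_\mu=U(\mathfrak n^-)f_\theta^nv_\mu$. It is thus enough to prove that
$f_\theta^nv_\mu\in H^n$, and we may assume $n\le m$.

The module $V_\mu$ is spanned by the monomials in the $f_\beta$ with $\beta_s=1$,
applied to $v_\mu$. Such a monomial of weight $-n\theta$ has $n$ factors, and all
of them must be $f_\theta$. So $V_\mu(\mu-n\theta)$ is a line, and
$\cQ(n\theta,\mu)$ is irreducible of dimension $n(m-n)$. It therefore coincides
with the Grassmannian of quotients $T\otimes(W/W')$, $\dim W/W'=n$. There
$\delta=n$, as required.

\textit{Step 2.} Let $a_c(\eta)$ be the number of components of weight
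$\eta=\mu-\gamma$ with $\delta=c$. We claim that
\begin{equation}\label{E:inject}
a_c(\eta)\le a_0(\eta+c\theta).
\end{equation}
By Proposition 3.2 we may regard $\delta$ as a function on $\Lambda(\gamma,\mu)$.
Let $N\in\Lambda(\gamma,\mu)$ satisfy $\delta(N)=c$. A basis of $\Hom(N,T)$ gives a
map $N\to T^{\oplus c}$. Since $N_s$ generates $N$, the basis restricts to $c$
independent linear forms on $N_s$. So the map is onto at the vertex $s$, and hence
onto. Let $N'$ be its kernel. From $\End(T)=\C$ and $\Ext(T,T)=0$ we get
$\Hom(N',T)=0$. Proposition 3.2 and the exact sequence
$$0\to\Hom(T^{\oplus c},S_k)\to\Hom(N,S_k)\to\Hom(N',S_k)
\to\Ext(T^{\oplus c},S_k)$$
give $\dim\Hom(N',S_k)\le\dim\Hom(N,S_k)$. Thus $N'$ lies in the open subset
$\{\delta=0\}$ of $\Lambda(\gamma-c\theta,\mu)$.

For a component $Z'$ of this open subset, let
$\mathcal E(Z')\subset\Lambda(\gamma)$ be the set of modules having a submodule in
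$Z'$ with quotient $T^{\oplus c}$. For $x''=T^{\oplus c}$ and $x'\in Z'$, the second
map of (\ref{E:complex}) is onto, so its kernel is a vector bundle on $Z'$. The set
$\mathcal E(Z')$ is the image of the product of this bundle with
$\prod_kGL(N_k)$, and so it is irreducible. We have seen that the sets
$\mathcal E(Z')$ cover the locus $\{\delta=c\}$ in $\Lambda(\gamma,\mu)$. The closure
of a component counted by $a_c(\eta)$ is a component of $\Lambda(\gamma)$. It is
contained in some $\overline{\mathcal E(Z')}$, and hence equals it. This proves
(\ref{E:inject}).

\textit{Step 3.} Step 1 with $n=1$ gives $a_0\le h_\theta$. In weight $\eta$ we also
have $\delta\ge(\gamma,\theta)-m=-(\eta,\theta)$. By (\ref{E:inject}) and
(\ref{E:strings}),
$$\dim H^n(\eta)=\sum_{c\ge\max(n,-(\eta,\theta))}a_c(\eta)
\le\sum_{c\ge\max(n,-(\eta,\theta))}h_\theta(\eta+c\theta)
=\dim(f_\theta^nV_\mu)(\eta).$$
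The inclusion of Step 1 is therefore an equality.
\end{proof}

Combining this with (\ref{E:perfect}), we see that for $\mu=m\omega$ and
$\lambda,\mu,\nu\in\cP_l$ the space $K_{\lambda\mu}^\nu(l)$ is spanned by classes of
components. The components of weight $\nu-\lambda$ which do not belong to it are
those satisfying
\begin{equation}\label{E:rule}
\varepsilon_k(Z)\le(\lambda,\alpha_k)\ \text{ for all }k,
\qquad\delta(Z)\le l-(\nu,\theta).
\end{equation}
By Theorem 1.2 there are exactly $N_{\lambda\mu}^\nu(l)$ of them.

\paragraph{3.4.} It remains to compare the regular locus of the tensor product
variety with the varieties $\cQ(\lambda_a)$. The description of components used
for this is in substance that of \cite{M} and \cite{N2}.

\begin{proof}[Proof of Theorem 3.1] We use (\ref{E:mult}) and induction on $r$. The
case $r=1$ is Theorem 2.3. Let $r\ge2$, and put
$\lambda'=\lambda_1+\cdots+\lambda_{r-1}$. A regular point $x$ of
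$\cL(\lambda_1,\ldots,\lambda_r)$ has the subobject
$x'=(M^{r-1},W^1\oplus\cdots\oplus W^{r-1})$, which is a regular point of
$\cL(\lambda_1,\ldots,\lambda_{r-1})$. The quotient $x''=(N,W^r)$ has $j=0$ and is
generated by $W^r$, so it is a point of $\cQ(\lambda_r)$. Conversely, every stable
extension of such an $x''$ by such an $x'$ is a regular point of
$\cL(\lambda_1,\ldots,\lambda_r)$.

Stratify the regular locus by $\gamma'=\dv M^{r-1}$ and $\gamma''=\dv N$. Put
$\nu'=\lambda'-\gamma'$ and $\nu=\nu'+\lambda_r-\gamma''$. Since $x'$ is regular,
(\ref{E:complex}) has only middle cohomology. The spaces $\Ext(x'',x')$ thus form a
vector bundle, of rank
$$(\lambda_r,\gamma')+(\lambda',\gamma'')-(\gamma',\gamma'')
=d(\gamma'+\gamma'',\lambda)-d(\gamma',\lambda')-d(\gamma'',\lambda_r).$$
Our stratum is the open set of stable points in this bundle. So all strata of a
given weight are of the same pure dimension, and the components of the regular
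locus are the closures of the components of the strata.

An extension is stable if and only if the connecting map
$\Hom(S_k,N)\to\Ext(S_k,x')$ is injective for every $k$. The target has dimension
$(\nu',\alpha_k)$. Regularity of $x'$ also shows that the functor $\Ext(-,x')$ is
exact. Hence the map
$$\Ext(x'',x')\to\Ext(\soc N,x')
=\bigoplus_k\Hom_\C\big(\Hom(S_k,N),\Ext(S_k,x')\big)$$
is onto, and a stable extension exists precisely when
$\varepsilon_k(N)\le(\nu',\alpha_k)$ for all $k$. The components of the stratum are
therefore indexed by pairs $(Z',Z'')$. Here $Z'$ is a component of weight $\nu'$ of
$\cL(\lambda_1,\ldots,\lambda_{r-1})^{reg}$, and $Z''$ is a component of
$\cQ(\gamma'',\lambda_r)$ with $\varepsilon_k(Z'')\le(\nu',\alpha_k)$ for all $k$.

The conditions (\ref{E:rank}) with $a<r$ say that
$x'\in\cL_l(\lambda_1,\ldots,\lambda_{r-1})$. For $a=r$, the left side of
(\ref{E:rank}) is $(\gamma'+\gamma'',\theta)-\delta(N)$, so the condition is
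$\delta(N)\le l-(\nu,\theta)$. This is impossible if $(\nu,\theta)>l$. For
$\nu\in\cP_l$, the induction hypothesis and the count (\ref{E:rule}) give
$$[H_{top}(\cL_l(\lambda_1,\ldots,\lambda_r)):V_\nu]=\sum_{\nu'\in\cP_l}
[V_{\lambda_1}\otimes_l\cdots\otimes_lV_{\lambda_{r-1}}:V_{\nu'}]\,
N_{\nu'\lambda_r}^\nu(l).$$
The right side is the multiplicity of $V_\nu$ in the fusion product.
\end{proof}

\paragraph{Remarks.} i) For $\mathfrak{sl}_2$ every dominant weight is a multiple of
the minuscule one. Let $t_a$ be the restriction of $ji$ to
$W^1\oplus\cdots\oplus W^a$. Since $j$ is injective and $p=(i,i)$, the left side of
(\ref{E:rank}) is $\rank t_{a-1}+\rank t_a$. The condition becomes
$\dim\ker t_a\le l+\rank t_{a-1}$, so we recover the variety and the theorem of
\cite{SS}. For $\mathfrak{sl}_n$, the weights $\lambda_2,\ldots,\lambda_r$ may be
any rectangular partitions.\\
ii) Both sides of (\ref{E:rank}) are additive. The direct sum of a point of $\cL_l$
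and a point of $\cL_{l'}$ therefore lies in $\cL_{l+l'}$.


\section{The limits of the Lagrangian construction.}

Fusion coefficients are bounded by tensor product multiplicities, so one can always
obtain the right number of components by discarding some of them by hand. A negative
result must therefore ask something more of the open subvariety. We consider two
independent requirements, both of which are met in Section 3.

\paragraph{4.1.} The kernels of restriction from $H_{top}(\cQ(\mu))$ to open subsets
are exactly the subspaces spanned by classes of components. The first requirement is
that the relations $K_{\lambda\mu}^\nu(l)$ be of this form.

\begin{theo} For a dominant weight $\mu$ the following are equivalent.
\begin{enumerate}
\item[(1)] Whenever $\lambda,\mu,\nu\in\cP_l$, the subspace
$K_{\lambda\mu}^\nu(l)\subset H_{top}(\cQ(\mu))$ is spanned by classes of irreducible
components.
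\item[(2)] The weight $\mu$ is a multiple of a minuscule weight.
\end{enumerate}
\end{theo}

\begin{proof} We saw in 3.3 that (2) implies (1), the case $\mu=0$ being trivial.
Suppose that (2) fails. Put $\Sigma=\{k\;|\;(\mu,\alpha_k)>0\}$ and
$|\beta|=\sum_{k\in\Sigma}\beta_k$. Then $|\theta|\ge2$. Let $\beta$ be a positive
root of minimal height with $|\beta|\ge2$, and let $J$ be its support.

The root $\beta$ is not simple. If $(\beta,\alpha_k)>0$, then $(\beta,\alpha_k)=1$
and $\beta-\alpha_k$ is a positive root. By minimality, $k\in\Sigma$ and
$|\beta-\alpha_k|=1$. In particular $|\beta|=2$. In the sum
$2=\sum_k\beta_k(\beta,\alpha_k)$ the positive terms thus add up to at most $2$, and
so no term is negative. That is, $(\beta,\alpha_k)\ge0$ for all $k\in J$.

We claim that the nonzero vector $u=f_\beta v_\mu$ lies in no $f_kV_\mu$. If
$(\beta,\alpha_k)\le0$, then $e_ku=0$, and $\ker e_k\cap f_kV_\mu=0$. If
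$(\beta,\alpha_k)=1$, consider the subalgebra $\mathfrak{sl}_3$ with simple roots
$\alpha_k$ and $\beta'=\beta-\alpha_k$. Under it, $v_\mu$ generates a simple direct
summand of $V_\mu$ whose two Dynkin labels are positive. So $f_kf_{\beta'}v_\mu$ and
$f_{\beta'}f_kv_\mu$ are linearly independent, and $u$ is proportional to their
difference. In this weight of the summand, the image of $f_k$ is spanned by the first
of the two vectors. This proves the claim. A nonzero $\Pi$-module has nonzero socle,
so by (\ref{E:perfect}) every component of weight $\mu-\beta$ lies in some
$f_kV_\mu$. Hence $u$ is not proportional to the class of a component.

We now move $\beta$ to $\theta$. Let $w$ be a Weyl group element of minimal length
with $w\beta=\theta$. If $w\alpha_k<0$ for some $k\in J$, then
$0\le(\beta,\alpha_k)=(\theta,w\alpha_k)\le0$, and $ws_k$ is a shorter element with
the same property. So no positive root $\rho$ with $w\rho<0$ is supported on $J$. For
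such $\rho$, it follows that $\mu-\beta+\rho$ is not a weight of $V_\mu$.

Apply to $\mu-\beta$ the reflections of a reduced expression of $w$, one at a time.
By what we just proved, each step goes from a weight $\eta$ to $s_k\eta$, where
$V_\mu(\eta+\alpha_k)=0$. Put $n=(\eta,\alpha_k)\ge0$. The standard lift of $s_k$ acts
on $V_\mu(\eta)$ as $\pm f_k^n/n!$. By (\ref{E:perfect}), all components of weight
$\eta$ have $\varepsilon_k=0$, and all those of weight $s_k\eta$ have
$\varepsilon_k\le n$. Theorem 2.3(b) then shows that this lift matches the bases of
the two weight spaces up to signs.

Consequently the line $f_\theta V_\mu(w\mu)$, which is the image of $\C u$, is not
spanned by the class of a component. Take $\lambda$ with all $(\lambda,\alpha_k)$
large, and put
$$\nu=\lambda+w\mu-\theta,\qquad
l=(\nu,\theta)=(\lambda,\theta)+(\mu,\beta)-2\ge(\lambda,\theta).$$
Then $\lambda,\mu,\nu\in\cP_l$ and $K_{\lambda\mu}^\nu(l)=f_\theta V_\mu(w\mu)$, so
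(1) fails.
\end{proof}

\paragraph{4.2.} The second requirement is the additivity of Remark ii) in Section 3.
It makes no reference to the subspaces $K_{\lambda\mu}^\nu(l)$.

\begin{theo} Suppose that $\g\ne\mathfrak{sl}_2$. There is no family of saturated open
subsets $Y_l(\lambda,\mu)\subset\cL(\lambda,\mu)$, indexed by $l\ge1$ and
$\lambda,\mu\in\cP_l$, with both of the following properties.
\begin{enumerate}
\item[(1)] $H_{top}(Y_l(\lambda,\mu))\simeq V_\lambda\otimes_lV_\mu$.
\item[(2)] If $x\in Y_l(\lambda,\mu)$ and $x'\in Y_{l'}(\lambda',\mu')$, then
$x\oplus x'\in Y_{l+l'}(\lambda+\lambda',\mu+\mu')$.
\end{enumerate}
\end{theo}

\begin{proof} Assume that such a family exists. Put $\nu_k=2\omega_k-\alpha_k$ and
$l_k=(\nu_k,\theta)$. As $\g\ne\mathfrak{sl}_2$, we have $(\alpha_k,\theta)\le1$, so
$\omega_k,\nu_k\in\cP_{l_k}$. As $\theta\ne\alpha_k$, Theorem 1.2 gives
$N_{\omega_k\omega_k}^{\nu_k}(l_k)=1$. By (\ref{E:mult}), $Y_{l_k}(\omega_k,\omega_k)$
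contains a regular point $x_k$ with $\dv M=\alpha_k$. Set
$$x=\bigoplus_kx_k^{\oplus\theta_k},\qquad\lambda=\sum_k\theta_k\omega_k,
\qquad\nu=2\lambda-\theta,\qquad l=\sum_k\theta_kl_k=(\nu,\theta).$$
By (2), $x$ is a regular point of $Y_l(\lambda,\lambda)$ of weight $\nu$. It has $B=0$.

The part of $\cL(\lambda,\lambda)^{reg}$ of weight $\nu$ is the quotient of an open
subset of $\Lambda(\theta)\times\Hom(W^2,M)\times\Hom(M,W^1)$ by change of basis. Every
component of $\Lambda(\theta)$ is a cone and so contains $B=0$. Thus $x$ lies on every
component of weight $\nu$ of the regular locus, and the open set $Y_l(\lambda,\lambda)$
meets them all. By (\ref{E:mult}), $V_\nu$ has the same multiplicity in
$V_\lambda\otimes_lV_\lambda$ as in $V_\lambda\otimes V_\lambda$.

However, $f_k^{\theta_k+1}V_\lambda$ is zero in weight $\lambda-\theta$, whereas
$f_\theta v_\lambda\ne0$. By 1.2, the two multiplicities are
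$\dim V_\lambda(\lambda-\theta)-1$ and $\dim V_\lambda(\lambda-\theta)$. This is a
contradiction.
\end{proof}

\paragraph{Remark.} The smallest case of both theorems is the well-known one of three
adjoint representations of $\mathfrak{sl}_3$ at level $2$ (see for instance the
introduction of \cite{F}). The proof that (1) implies (2) in Theorem 4.1 applies to any
weight basis of $V_\mu$ satisfying (\ref{E:perfect}) and 2.3(b), for example the
canonical basis.


\section{The fusion product via deformed quiver varieties.}

At $\zeta=0$ only the simple roots are dimension vectors of simple modules. Every
positive root, and $\theta$ in particular, becomes one for a suitable $\zeta$. We use
this to treat arbitrary weights.

\paragraph{5.1.} Choose an affine line $A\subset\mathfrak h$ which meets the hyperplane
$\ker\alpha$ in a single point $\zeta_\alpha$ for each positive root $\alpha$, these
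points being distinct. Fix a dominant weight $\mu$, and write
$\cM_\zeta(\gamma)=\cM_\zeta(\gamma,\mu)$ and $d=d(\gamma,\mu)$. Let $\cX(\gamma)\to A$
be the family of the varieties $\cM_\zeta(\gamma)$, $\zeta\in A$. This family is
topologically trivial (see \cite[\S\S4,9]{N0}). We identify the cohomology of
$\cX(\gamma)$ with that of each fiber by restriction.

By \cite[Theorem 1.2]{CB}, the simple $\Pi^{\zeta_\alpha}$-modules have dimension
$\alpha$, and there is exactly one of them, say $S_\alpha$. By (\ref{E:CB}) it has no
self-extensions. So for $x\in\cM_{\zeta_\alpha}(\gamma)$ we have
$M/M^\circ\simeq S_\alpha^{\oplus c(x)}$, where $c(x)=\dim\Hom(x,S_\alpha)$. Put
$$D_\alpha^n(\gamma)=\{x\in\cM_{\zeta_\alpha}(\gamma)\;|\;c(x)\ge n\}.$$
This is the closed subvariety on which the subspace generated by $i(W)$ has dimension
vector at most $\gamma-n\alpha$. For $\lambda,\mu,\nu\in\cP_l$ and
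$\gamma=\lambda+\mu-\nu$, we define
$$\cD_l(\lambda,\nu)=D_\theta^{\,l-(\nu,\theta)+1}(\gamma)\ \cup\
\bigcup_{k\in I}D_{\alpha_k}^{(\lambda,\alpha_k)+1}(\gamma)\ \subset\ \cX(\gamma).$$
All these varieties are understood to be empty when $\gamma$ is not a dimension vector.

\begin{theo} Let $\mu$ be any dominant weight. There are isomorphisms
$H^{2d}(\cX(\gamma))\simeq V_\mu(\mu-\gamma)$ with the following property. Whenever
$\lambda,\mu,\nu\in\cP_l$ and $\gamma=\lambda+\mu-\nu$, the natural map
$$H^{2d}\big(\cX(\gamma),\cD_l(\lambda,\nu)\big)\to H^{2d}(\cX(\gamma))$$
is injective with image $C_{\lambda\mu}^\nu(l)$. In particular,
$$V_\lambda\otimes_lV_\mu\simeq\bigoplus_{\nu\in\cP_l}
H^{2d}\big(\cX(\lambda+\mu-\nu),\cD_l(\lambda,\nu)\big)\otimes V_\nu.$$
\end{theo}

We first show that $e_\alpha$ acts by a Hecke correspondence in the fiber over
$\zeta_\alpha$. We then compute the cohomology of $D_\alpha^n(\gamma)$ near the middle
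degree.

\paragraph{5.2.} To compare operators defined in different fibers we express them as
vertex operators. Relations of this kind go back to \cite{G}; see also \cite{Nag}, and
\cite{Ne} for residue calculations like the one below.

Let $\mathcal S$ be the polynomial ring in variables $b_{\alpha_k,m}$ of degree $m$
$(k\in I$, $m\ge1)$. Define $b_{\beta,m}$ for $\beta\in Q$ by linearity, and put
$\mathcal F=\bigoplus_{\eta\in\mu+Q}\mathcal S\,e^\eta$. By the Frenkel--Kac theorem
(\cite{FK}, \cite[Chapter 7]{FLM}), $\g$ acts on $\mathcal F$ with weight spaces
$\mathcal Se^\eta$, and a root vector for any root $\alpha$ acts by
\begin{equation}\label{E:FK}
X_\alpha(\phi\,e^\eta)=\pm\Res_{z=0}\Big[z^{(\alpha,\eta)}
\exp\Big(\sum_{m\ge1}b_{\alpha,m}\frac{z^m}{m}\Big)\,
\phi\big(b_{\beta,m}-(\alpha,\beta)z^{-m}\big)\Big]\,e^{\eta+\alpha}.
\end{equation}
The sign depends only on $\alpha$ and $\eta$. The action preserves the total degree
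$\deg\phi+\frac12(\eta,\eta)$.

Let $\mathcal V_k$ be the tautological bundle on $\cX(\gamma)$ with fiber $M_k$. The
virtual bundle
$$\mathcal C_\beta=(\mu,\beta)[\mathcal O]-\sum_k(\beta,\alpha_k)[\mathcal V_k]$$
has rank $(\mu-\gamma,\beta)$. Define
$\chi:\mathcal F\to\bigoplus_\gamma H^*(\cX(\gamma))$ on $\mathcal Se^{\mu-\gamma}$ by
the substitution $b_{\beta,m}\mapsto m!\,\mathrm{ch}_m(\mathcal C_\beta)$. By \cite{MN},
the cohomology ring of a quiver variety is generated by the Chern classes of the
$\mathcal V_k$. Since the Cartan matrix is invertible, $\chi$ is onto. In particular,
$\cX(\gamma)$ has no odd cohomology.

\begin{prop} The action of $\g$ descends along $\chi$, and
$\bigoplus_\gamma H^{2d}(\cX(\gamma))$ is a submodule isomorphic to $V_\mu$. If $\alpha$
is a positive root and a class $v$ restricts to zero on $D_\alpha^n(\gamma)$, then
$e_\alpha^nv=0$.
\end{prop}

\begin{proof} Fix a positive root $\alpha$. Put $\zeta=\zeta_\alpha$, $S=S_\alpha$ and
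$\eta=\mu-\gamma$. Consider the complex (\ref{E:complex}) for extensions of $S$ by a
variable stable datum $x$. Its first map is injective. It therefore reduces to a map
$\tau:E\to F$ of vector bundles on $\cM_\zeta(\gamma)$, with
$$[E]-[F]=\mathcal C_\alpha,\qquad\ker\tau_x=\Ext(S,x),\qquad
\coker\tau_x=\Hom(x,S)^*.$$
Let $\tau':E'\to F'$ be the corresponding map on $\cM_\zeta(\gamma-\alpha)$.

Let $\mathcal H$ be the variety of exact sequences
$$0\to x'\to x\to S\otimes L\to0,\qquad x\in\cM_\zeta(\gamma),\quad\dim L=1,$$
and let $q,q'$ be its projections to $x$ and $x'$. Given $x$, such a sequence is a
quotient line $L$ of $\coker\tau_x$. So $\mathcal H$ is the zero locus of a section of
$E^*\otimes L$ on the bundle of quotient lines of $F$. Given $x'$, it is a line
$L\subset\ker\tau'_{x'}$, because an extension of $S$ by $x'$ is stable exactly when it
does not split. So $\mathcal H$ is also the zero locus of a section of $L^*\otimes F'$ on
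the bundle of lines in $E'$. Thus $q$ and $q'$ are proper. We define maps $q_!$ and
$q'_!$ on $H^*(\mathcal H)$ by taking the cap product with the localized Euler class of
the relevant section, pushing forward, and applying Poincar\'e duality. This requires no
transversality, and it gives zero if $\mathcal H$ is empty.

Let $\ell=c_1(L)$. For a bundle $G$ put $c_u(G)=\sum_m(-1)^mc_m(G)u^{\rank G-m}$, and let
$[u^{-1}]$ denote the coefficient of $u^{-1}$ in an expansion at infinity. For a
polynomial $g$, the push-forward formula for projective bundles gives
$$q_!\,g(\ell)=[u^{-1}]\,g(u)\frac{c_u(E)}{c_u(F)},\qquad
q'_!\,g(\ell)=\pm[u^{-1}]\,g(u)\frac{c_u(F')}{c_u(E')}.$$
Omitting $\chi$ from the notation, we have
\begin{align*}
\frac{c_u(E)}{c_u(F)}&=u^{(\eta,\alpha)}
\exp\Big(-\sum_mb_{\alpha,m}\frac{u^{-m}}{m}\Big),\\
\frac{c_u(F')}{c_u(E')}&=u^{-(\eta,\alpha)-2}
\exp\Big(\sum_mb_{\alpha,m}\frac{u^{-m}}{m}\Big).
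\end{align*}
The exact sequence on $\mathcal H$ also gives
$q^*b_{\beta,m}=q'^*b_{\beta,m}-(\alpha,\beta)\ell^m$. Apply the projection formula,
substitute $u=z^{-1}$, and compare with (\ref{E:FK}). The result is
\begin{equation}\label{E:Hecke}
q'_!\,q^*\chi=\pm\chi X_\alpha\ \text{ on }\mathcal Se^{\eta},\qquad
q_!\,q'^*\chi=\pm\chi X_{-\alpha}\ \text{ on }\mathcal Se^{\eta+\alpha}.
\end{equation}
The kernel of $\chi$ does not depend on the fiber in which it is computed. By
(\ref{E:Hecke}) it is stable under all root vectors, so the action descends.

Since $d=\frac12(\mu,\mu)-\frac12(\eta,\eta)$, the space
$\bigoplus_\gamma H^{2d}(\cX(\gamma))$ is the image of the part of $\mathcal F$ of total
degree $\frac12(\mu,\mu)$. Hence it is a submodule. The variety
$\bigsqcup_\gamma\cM_0(\gamma)$ is homotopy equivalent to $\cL(\mu)$, and $\cM_0(\gamma)$
is diffeomorphic to $\cM_\zeta(\gamma)$ (see \cite{N0}). By Theorem 2.3 our submodule has
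the character of $V_\mu$, and so it is isomorphic to $V_\mu$.

We prove the last assertion by induction on $n$. It is clear for $n=0$, since
$D_\alpha^0(\gamma)$ is the whole fiber. Let $n\ge1$ and put
$D'=D_\alpha^{n-1}(\gamma-\alpha)$. On $\mathcal H$ we have $x^\circ=x'^\circ$, hence
$c(x)=c(x')+1$. So $q^*v$ vanishes on the closed subvariety $q'^{-1}(D')$, and therefore
on a neighborhood of it in the classical topology. As $q'$ is proper, this neighborhood
contains $q'^{-1}(U)$ for some open set $U\supset D'$. The map $q'_!$ commutes with
restriction to open sets, so $q'_!q^*v$ vanishes on $U$. By (\ref{E:Hecke}), $e_\alpha v$
vanishes on $D'$, and the induction hypothesis gives $e_\alpha^nv=0$.
\end{proof}

\paragraph{5.3.} In the middle degree, the last assertion has a converse.

\begin{prop} For every positive root $\alpha$ and every $n\ge0$, the kernel of the
restriction map $H^{2d}(\cX(\gamma))\to H^{2d}(D_\alpha^n(\gamma))$ is
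$\ker e_\alpha^n$. Moreover, $H^{2d-1}(D_\alpha^n(\gamma))=0$.
\end{prop}

\begin{proof} We keep the notation $\zeta$, $S$, $\eta$, and put $t=(\eta,\alpha)$. Let
$R_c$ be the regular locus of $\cM_\zeta(\gamma-c\alpha)$. It is smooth of dimension
$2d-2c(t+c)$, or empty. Adding $S^{\oplus c}$ gives a closed embedding of the affine
quotient for $\gamma-c\alpha$ into the one for $\gamma$, and we use it to regard $R_c$ as
a subvariety of the latter. The closure $\overline{R_c}$ depends only on
$\gamma-c\alpha$.

The fiber of $\pi$ over $x'\in R_c$ consists of the stable extensions of $S^{\oplus c}$ by
$x'$. It is the Grassmannian of $c$-planes in $\Ext(S,x')\simeq\C^{t+2c}$. So the image of
$\pi$ is the disjoint union of the $R_c$ with $c\ge\max(0,-t)$, and over $R_c$ the map
$\pi$ is a Grassmann bundle with fibers of dimension $c(t+c)$. Thus $\pi$ is semismall and
every stratum is relevant. The decomposition theorem \cite{BBD} gives
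\begin{equation}\label{E:dec}
R\pi_*\C[2d]\simeq\bigoplus_{c\ge\max(0,-t)}IC(\overline{R_c}).
\end{equation}
Write $h'(\eta+c\alpha)=\dim\mathbb H^0(IC(\overline{R_c}))$. Then
$\dim V_\mu(\eta)=\sum_{c\ge\max(0,-t)}h'(\eta+c\alpha)$ for every $\eta$. Comparison with
the case $n=0$ of (\ref{E:strings}) shows that $h'=h_\alpha$ on all weights pairing
nonnegatively with $\alpha$. These include all the weights $\eta+c\alpha$ occurring in the
sum.

Let $Y=\pi(D_\alpha^n(\gamma))$. This is the union of the strata with $c\ge n$. It is
closed, hence affine, and $D_\alpha^n(\gamma)=\pi^{-1}(Y)$. By proper base change,
$$H^{2d+a}(D_\alpha^n(\gamma))=\bigoplus_{c\ge\max(0,-t)}
\mathbb H^a\big(Y,IC(\overline{R_c})|_Y\big).$$
We claim that the terms with $c<n$ vanish for $a\ge-1$. At a point of a stratum
$R_{c'}\subset Y$, the stalk of (\ref{E:dec}) is the shifted cohomology of a Grassmannian.
It lies in even degrees at most $-\dim R_{c'}$. In the top degree it is a line, which is
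contributed by $IC(\overline{R_{c'}})$. For $c<n$, the stalk of $IC(\overline{R_c})$
therefore lies in degrees at most $-\dim R_{c'}-2$. This says that
$IC(\overline{R_c})|_Y$ has perverse degrees at most $-2$. As $Y$ is affine, the claim
follows from Artin's vanishing theorem \cite[4.1.1]{BBD}.

The summands with $c\ge n$ are supported on $Y$, so their contributions are direct summands
of $H^{2d+a}(\cM_\zeta(\gamma))$. They vanish for $a=-1$, which proves the second
assertion. For $a=0$, formula (\ref{E:strings}) gives
$$\dim H^{2d}(D_\alpha^n(\gamma))=\sum_{c\ge\max(n,-t)}h_\alpha(\eta+c\alpha)
=\rank e_\alpha^n|_{V_\mu(\eta)}.$$
The kernel of restriction thus has codimension at most that of $\ker e_\alpha^n$. It is
contained in $\ker e_\alpha^n$ by Proposition 5.2, so the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem 5.1] We use the isomorphism of Proposition 5.2. The
subvarieties which make up $\cD=\cD_l(\lambda,\nu)$ lie in different fibers, so they are
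disjoint. The only exception is $\g=\mathfrak{sl}_2$, where there are two of them and one
contains the other. In either case Proposition 5.3 gives $H^{2d-1}(\cD)=0$. Hence the
sequence
$$0\to H^{2d}(\cX(\gamma),\cD)\to H^{2d}(\cX(\gamma))\to H^{2d}(\cD)$$
is exact. By the same proposition, the kernel of the last map is the intersection of the
kernels of the $e_k^{(\lambda,\alpha_k)+1}$ and of $e_\theta^{\,l-(\nu,\theta)+1}$. This is
$C_{\lambda\mu}^\nu(l)$. The final statement follows from Theorem 1.2.
\end{proof}

\paragraph{Remarks.} i) The subvarieties $\cD_l(\lambda,\nu)$ shrink as $l$ grows. The
theorem therefore realizes the whole filtration of a tensor product multiplicity space by
level.\\
ii) For $\mathfrak{sl}_2$ the line $A$ passes through $0$, and $\cD_l(\lambda,\nu)$ lies in
the undeformed quiver variety. This explains why no deformation was needed in \cite{SS}.\\
iii) Take $\mu=\theta$ and $\nu=\lambda$. Then $\cX(\theta)$ is a deformation of the minimal
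resolution of the Kleinian singularity, and $H_2(\cX(\theta))=\C\otimes Q$. Each
$D_\alpha^1(\theta)$ is a projective line of class $\alpha$, and $D_\alpha^2(\theta)$ is
empty. The relative homology is the quotient of $\C\otimes Q$ by the $\alpha_k$ with
$(\lambda,\alpha_k)=0$, and also by $\theta$ if $(\lambda,\theta)=l$. At $\zeta=0$ the last
class is the cycle $\sum_k\theta_k[\mathbb P^1_k]$ of exceptional curves. In rank at least
two it is not the class of a component, which is the obstruction of Section 4.\\
iv) Theorem 5.1 realizes the multiplicity spaces of the fusion product. Unlike Theorem 3.1,
it does not express their dimensions as numbers of irreducible components, and we do not
claim a positive combinatorial rule for arbitrary weights.


\end{document}
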